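\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\F{{\mathbf F}}
\def\O{{\mathcal O}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\Gal{\mathrm{Gal}}
\def\Ind{\mathrm{Ind}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\M{\mathrm{M}}
\def\Cl{\mathrm{Cl}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Finite linear groups and complex tori up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Popov and Zarhin described up to isogeny the complex tori $V/\Lambda$ for which $\Lambda$ is invariant under an irreducible finite subgroup $G$ of $\GL(V)$. We study these tori up to isomorphism. First, we determine all finite linear groups, irreducible or not, for which every $V/\Lambda$ is isomorphic to a product of elliptic curves. For an irreducible group defined over $\Q$, this happens exactly when the composition factors of each reduction modulo a prime are absolutely simple and pairwise nonisomorphic. Among irreducible reflection groups, the only exceptions are the Weyl groups of types $B_n$ and $D_n$ with $n$ even. Second, we prove a converse of the Popov--Zarhin theorem: every torus in each of their isogeny classes has a power that admits an irreducible finite group of automorphisms. This follows from a determination of the orders $\O$ such that, for some $m$, a finite subgroup of $\GL_m(\O)$ spans $\M_m(\O\otimes\Q)$.
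\end{abstract}

\maketitle

\section{\bf Introduction}

The starting point of this paper is a theorem of Popov and Zarhin \cite{PZ}. Consider a finite group $G$ of linear transformations of an $n$-dimensional complex space $V$, $n>0$. By a {\it $G$-lattice} we mean a $G$-invariant discrete subgroup $\Lambda\subset V$ of rank $2n$. If $G$ is irreducible and a $G$-lattice exists, then by \cite[Theorems 2.12, 3.1, and 4.1]{PZ} there are three possibilities:
\begin{enumerate}
\item[(I)] the character of $V$ generates an imaginary quadratic field, and $V/\Lambda$ is isomorphic to a product of elliptic curves with complex multiplication by this field;
\item[(II)] $G$ is defined over $\Q$, and $V/\Lambda$ is isogenous to a power of an elliptic curve;
\item[(III)] the character is rational with Schur index $2$, and $V/\Lambda$ is isogenous to a power of a two-dimensional torus with quaternionic multiplication.
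\end{enumerate}
In cases (II) and (III) the description is only up to isogeny. This leaves two questions. For which groups is $V/\Lambda$ always {\it isomorphic} to a product of elliptic curves? And which members of these isogeny classes occur?

Isomorphisms with products have been obtained under additional hypotheses on the lattice. Carocca, Gonz\'alez-Aguilera, and Rodr\'{\i}guez \cite{CGR} treat principally polarized varieties whose lattice is the direct sum of two invariant isotropic sublattices. Auffarth and Lucchini Arteche \cite{AL} treat irreducible actions with smooth quotient. For reflection groups, \cite[Theorem 5.3]{PZ} covers the lattices generated by their intersections with the root lines. There are also explicit classifications of group actions on two-dimensional tori \cite{Fu} and of lattices of reflection groups \cite{Po}; see also \cite{Ra}.

We answer the first question completely. In case (II), {\it all the tori $V/\Lambda$ are products of elliptic curves if and only if, for each prime $p$, the composition factors of the reduction of $V$ modulo $p$ are absolutely simple and pairwise nonisomorphic} (Theorem~\ref{crit}). Sufficiency is a special case of Theorem~\ref{splitting}, which reads off a direct product decomposition of $V/\Lambda$ from the decomposition numbers and applies in case (III) too. Theorem~\ref{general} gives the criterion for an arbitrary finite linear group, with no irreducibility assumption. Reflection groups, which motivated \cite{PZ}, are settled in Theorem~\ref{refl}.

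We answer the second question up to taking powers. {\it A complex torus has a power that admits an irreducible finite group of automorphisms if and only if it is isogenous to a power of an elliptic curve or of a two-dimensional torus with quaternionic multiplication} (Theorem~\ref{converse}). In particular, the direct factors of the tori $V/\Lambda$ satisfy no restriction other than the one on their isogeny class found in \cite{PZ}. Passing to a power is unavoidable, and the exponent is unbounded already for surfaces (Example~\ref{exponent}). The proof rests on a purely algebraic result: {\it if some matrix algebra over a $\Q$-algebra $B$ is spanned by a finite group, then for every order $\O$ in $B$ some $\M_m(B)$ is spanned by a finite subgroup of $\GL_m(\O)$} (Theorem~\ref{orders}). The algebras $B$ in question are classical \cite{Ya}. The point is that $\O$ may have arbitrarily large index in a maximal order. For the related topic of orders generated by character values, see \cite{BS}.

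Several of our tools are well known. The link between multiplicity free reductions and idempotents underlies the theory of graduated orders of Zassenhaus and Plesken \cite{Pl}. The use of strong approximation to globalize statements about orders goes back to Eichler. Gluing abelian varieties along the graph of a map between finite subgroups is a classical construction. The two representations in Lemma~\ref{clifford} are modelled on Schur's pair of associate basic spin representations of a symmetric group \cite{Sch}.

\vskip 2mm
{\it Notation and terminology.}

As in \cite{PZ}, $\Z G$ and $\Q G$ are the spans of $G$ in $\End_\C(V)$. Abstract group rings are written with square brackets.

For a torus $X=V/\Lambda$ we regard $\End(X)$ and $\End^0(X):=\End(X)\otimes\Q$ as subrings of $\End_\C(V)$. Automorphisms fix the origin. A group of automorphisms is {\it irreducible} if it is irreducible on $V$.

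A {\it system of idempotents} is a finite family of pairwise orthogonal idempotents with sum $1$. Thus $X$ is isomorphic to a product of tori of dimensions $n_1,\ldots,n_k$ if and only if $\End(X)$ contains a system of idempotents of ranks $n_1,\ldots,n_k$ on $V$.

Subalgebras and orders contain the identity. The index $p$ on a lattice, an order, or an algebra denotes $p$-adic completion. Standard facts on representations and orders can be found in \cite{CR} and \cite{Re}.

\section{\bf Some preliminaries}

\begin{lem}\label{cm}
Let $\Lambda\subset V$ be a lattice of rank $2n$ such that $\Q\Lambda$ is stable under scalar multiplication by an imaginary quadratic field $F\subset\C$. Then $V/\Lambda$ is isomorphic to a product of mutually isogenous elliptic curves with complex multiplication by $F$.
\end{lem}

\begin{proof}
An $F$-basis of $\Q\Lambda$ is a $\C$-basis of $V$. Hence $V/\Lambda$ is isogenous to $(\C/\O_F)^n$, where $\O_F$ is the ring of integers of $F$. By \cite{Ka} (see \cite[Lemma 2.16]{PZ}), every abelian variety isogenous to a power of an elliptic curve with complex multiplication is a product of elliptic curves.
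\end{proof}

Suppose that $X=V/\Lambda$ is isogenous to a product of elliptic curves, and let $E$ be an elliptic curve. Then $V$ is the direct sum of two subspaces. The first is spanned by the tangent lines of the elliptic curves in $X$ isogenous to $E$, and the second by those of the other elliptic curves in $X$. Let $\varepsilon_E$ be the projection onto the first.

\begin{lem}\label{part}
If $X$ is isomorphic to a product of elliptic curves, then $\varepsilon_E\Lambda\subseteq\Lambda$, and $\varepsilon_EX$ is isomorphic to a product of elliptic curves.
\end{lem}

\begin{proof}
Homomorphisms between nonisogenous elliptic curves vanish. So $\varepsilon_E$ is the projection onto the product of the factors isogenous to $E$.
\end{proof}

\begin{lem}\label{global}
Let $B$ be a central simple $\Q$-algebra of degree $n$ and index $s$, and let $\O$ be an order in $B$. Let $n=n_1+\cdots+n_k$, where the $n_i$ are positive multiples of $s$. If every $\O_p$ contains a system of idempotents with reduced traces $n_1,\ldots,n_k$, then so does $\O$.
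\end{lem}

\begin{proof}
We may assume that $k\geqslant2$. Since $s$ divides the $n_i$, the algebra $B$ contains a system $a_1,\ldots,a_k$ with these reduced traces. Two such systems in $B_p$ are conjugate. So there are $g_p\in B_p^\times$ with $g_pa_ig_p^{-1}\in\O_p$ for all $i$, and we can take $g_p=1$ for almost all $p$. The reduced norm of a central simple $\Q_p$-algebra is surjective. Multiplying $g_p$ on the right by $u+(1-a_1)$ for a suitable $u\in(a_1B_pa_1)^\times$, we may therefore assume that $g_p$ has reduced norm $1$.

As $B$ is not a division algebra, the simply connected group $\SL_1(B)$ has noncompact group of real points. By the strong approximation theorem \cite[Theorem 7.12]{PR}, its rational points are dense in its finite adelic points. Hence there is $g\in B^\times$ with $g\in\O_p^\times g_p$ for all $p$. The idempotents $ga_ig^{-1}$ lie in every $\O_p$, and so in $\O$.
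\end{proof}

Let $\Lambda$ be a $G$-lattice. By the Brauer--Nesbitt theorem, the composition factors of the $\F_p[G]$-module $\Lambda/p\Lambda$ and their multiplicities do not depend on $\Lambda$. We call them the {\it factors of $V$ modulo $p$}.

Now let $G$ be irreducible and defined over $\Q$. Let $W$ be a $G$-invariant $\Q$-form of $V$, and let $L\subset W$ be a $G$-invariant lattice of rank $n$. We call $V$ {\it residually split} if, for every prime $p$, the composition factors of $L/pL$ are absolutely simple and each occurs once. Since $L+\tau L$ is a $G$-lattice for $\tau\in\C\setminus\R$, this means that each factor of $V$ modulo $p$ is absolutely simple and has multiplicity $2$. The condition is automatic at the primes not dividing $|G|$.

\section{\bf The case of irreducible groups}

Let $G$ be irreducible with rational character $\chi$ and Schur index $s$. Then $\Q G$ is a central simple $\Q$-algebra of degree $n$ and index $s\leqslant2$, and $G$-lattices exist \cite[Section 2]{PZ}. For a factor $S$ of $V$ modulo $p$, let $2d_S$ be its multiplicity and put $f_S:=\dim_{\F_p}\End_G(S)$. Thus $d_S$ is the decomposition number of $\chi$ at each of the $f_S$ conjugate irreducible Brauer characters belonging to $S$. Let $\pi_p$ be the partition of $n$ to which each $S$ contributes
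$$
(\dim_{\F_p}S)/f_S\quad\text{parts equal to}\quad d_Sf_S.
$$
If $p$ does not divide $|G|$, all parts of $\pi_p$ are equal to $1$.

\begin{thm}\label{splitting}
Let $n=n_1+\cdots+n_k$, where the $n_i$ are positive multiples of $s$. Suppose that, for every $p$, the parts of $\pi_p$ can be distributed into $k$ groups with sums $n_1,\ldots,n_k$. Then, for every $G$-lattice $\Lambda$, the torus $V/\Lambda$ is isomorphic to a product of tori of dimensions $n_1,\ldots,n_k$.
\end{thm}

\begin{proof}
Choose a system of primitive idempotents in $\Z_p[G]$. For each simple $\F_p[G]$-module $S$ it contains exactly $(\dim S)/f_S$ idempotents $e$ such that $\Z_p[G]e$ is the projective cover of $S$. For such $e$, the rank of $e\Lambda_p$ equals
$$
\dim_{\F_p}\Hom_G(\Z_p[G]e,\Lambda/p\Lambda)=2d_Sf_S,
$$
where $d_S=0$ if $S$ does not occur. The trace of an element of $\Q G$ on $\Q\Lambda$ is twice its reduced trace. So the image of $e$ in $(\Z G)_p$ has reduced trace $d_Sf_S$. Adding up these images according to the given distribution, we get a system of idempotents in $(\Z G)_p$ with reduced traces $n_1,\ldots,n_k$. By Lemma~\ref{global}, there is such a system in $\Z G\subseteq\End(V/\Lambda)$. Finally, the reduced trace of an idempotent of $\Q G$ is its rank on $V$.
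\end{proof}

For instance, if $s=2$ and no $\pi_p$ has a part greater than $2$, then every $V/\Lambda$ is isomorphic to a product of two-dimensional tori. We do not claim that the hypothesis of Theorem~\ref{splitting} is necessary for a general partition. We now show that it is necessary when all $n_i=1$.

\begin{lem}\label{graph}
Let $W$ be a $G$-invariant $\Q$-form of $V$. Let $L,L'\subset W$ be $G$-invariant lattices of rank $n$ with $pL\subseteq L'\subseteq L$, and let $\theta\in\End_G(L/L')$. Let $E=\C/(\Z+\tau\Z)$ be an elliptic curve without complex multiplication. Denoting reduction modulo $L'$ by a bar, put
$$
\Lambda_\theta:=\{x+\tau y\mid x,y\in L,\ \bar y=\theta\bar x\}.
$$
Then $\Lambda_\theta$ is a $G$-lattice, $V/\Lambda_\theta$ is isogenous to $E^n$, and
\begin{equation}\label{end}
\End(V/\Lambda_\theta)=\{a\in\End_\Q(W)\mid aL\subseteq L,\ aL'\subseteq L',\ \bar a\theta=\theta\bar a\}.
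\end{equation}
If $V/\Lambda_\theta$ is a product of elliptic curves, then $\theta$ is diagonalizable over $\F_p$.
\end{lem}

\begin{proof}
The group $\Lambda_\theta$ is $G$-invariant and has finite index in $L+\tau L$, and $V/(L+\tau L)\simeq E^n$. Since $\End(E)=\Z$, it follows that $\End^0(V/\Lambda_\theta)=\End_\Q(W)$. The projection $W\oplus\tau W\to W$ maps $\Lambda_\theta$ onto $L$, and $\Lambda_\theta\cap\tau W=\tau L'$. So an element $a\in\End_\Q(W)$ that preserves $\Lambda_\theta$ preserves $L$ and $L'$. An element preserving $L$ and $L'$ preserves $\Lambda_\theta$ exactly when $\bar a$ commutes with $\theta$. This proves \eqref{end}.

Let $a_1,\ldots,a_n$ be a system of idempotents of rank $1$ in the ring \eqref{end}. The groups $a_jL$ are cyclic. Hence $L/L'$ is the direct sum of the $\theta$-stable subspaces $\bar a_j(L/L')$, each of dimension at most $1$.
\end{proof}

\begin{thm}\label{crit}
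For an irreducible group $G$ defined over $\Q$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $V/\Lambda$ is isomorphic to a product of elliptic curves for every $G$-lattice $\Lambda$;
\item[\rm(b)] there is an elliptic curve $E$ without complex multiplication such that the same holds for every $G$-lattice $\Lambda$ with $V/\Lambda$ isogenous to $E^n$;
\item[\rm(c)] $V$ is residually split.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (c) says that all parts of all $\pi_p$ are equal to $1$. So (c) implies (a) by Theorem~\ref{splitting}. Obviously (a) implies (b).

Suppose that (c) fails at $p$, and let $L_0\subset W$ be a $G$-invariant lattice of rank $n$. Every subquotient $M$ of the $G$-module $L_0/pL_0$ has the form $L/L'$ considered in Lemma~\ref{graph}. To refute (b), it therefore suffices to find $M$ and $\theta\in\End_G(M)$ not diagonalizable over $\F_p$.

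If a composition factor $S$ is not absolutely simple, take $M=S$ and any element $\theta\notin\F_p$ of the field $\End_G(S)$.

Otherwise some factor $S$ occurs at least twice. Let $M$ be a subquotient of minimal length in which $S$ occurs at least twice. Choose a maximal submodule $M_1\subset M$ and a simple submodule $M_2\subseteq M_1$. By minimality, $S$ occurs at most once in $M_1$ and in $M/M_2$. Hence $M/M_1\simeq S\simeq M_2$. The composition
$$
\theta\colon M\longrightarrow M/M_1\simeq M_2\hookrightarrow M
$$
is nonzero and has square zero.
\end{proof}

\begin{cor}\label{irred}
Let $G$ be an irreducible group that has a $G$-lattice. All the tori $V/\Lambda$ are isomorphic to products of elliptic curves if and only if either the character of $V$ is not rational, or $G$ is defined over $\Q$ and $V$ is residually split.
\end{cor}

\begin{proof}
Case (I) of the Introduction is covered by \cite{PZ}, and case (II) by Theorem~\ref{crit}. In case (III), \cite[Theorem 2.11(ii)]{PZ} provides $\Lambda$ with $\End^0(V/\Lambda)\simeq\M_{n/2}(D)$ for a division algebra $D$. This ring has no system of $n$ nonzero idempotents.
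\end{proof}

\begin{ex}
Let $G=\F_q\rtimes\F_q^\times$ act on the space $V$ of functions $\F_q\to\C$ with sum zero. This is an instance of \cite[Example 3.6]{PZ}. If $p\nmid q$, the reduction modulo $p$ is absolutely simple, because $\F_q^\times$ permutes the nontrivial characters of $\F_q$ transitively. If $p\mid q$, its composition factors are those of $\F_p[\F_q^\times]$. They are pairwise nonisomorphic, and they are all absolutely simple exactly when $q=p$. So all $V/\Lambda$ are products of elliptic curves if and only if $q$ is prime.
\end{ex}

\begin{ex}
Let $n$ be a power of $2$, and let $G\subset\GL_n(\Z)$ be generated by the diagonal sign changes and the cyclic shift of the coordinates. In Lemma~\ref{graph} take $L=\Z^n$, $L'=2L$, and let $\theta$ be the shift. The centralizer of $\theta$ in $\M_n(\F_2)$ is the local ring $\F_2[t]/(t-1)^n$. So an idempotent of the ring \eqref{end} is congruent to $0$ or $1$ modulo $2$, and hence equals $0$ or $1$. Thus $V/\Lambda_\theta$ is isogenous to $E^n$ but is not a product of two nonzero tori.
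\end{ex}

\section{\bf The case of arbitrary finite groups}

In this section $G$ is any finite subgroup of $\GL(V)$ that has a $G$-lattice. Let $\varepsilon_1,\ldots,\varepsilon_t$ be the primitive central idempotents of $\Q G$, and put $V_i:=\varepsilon_iV$. Then $V=V_1\oplus\cdots\oplus V_t$, and every $G$-lattice meets $V_i$ in a $G$-lattice of $V_i$. This is the usual isotypical decomposition; see \cite{LR}.

We say that $V_i$ has {\it type $\Q$} if it is irreducible and defined over $\Q$. For an imaginary quadratic field $F\subset\C$, we say that $V_i$ has {\it type $F$} if $\Q G$ contains $c\,\varepsilon_i$ for all $c\in F$. A component has at most one type. Indeed, in the first case the center of $\Q G\varepsilon_i$ is $\Q$, and in the second case $F$ is determined by Lemma~\ref{cm}.

\begin{lem}\label{type}
Suppose that $t=1$ and that $V/\Lambda$ is isogenous to a product of elliptic curves for every $G$-lattice $\Lambda$. Then $V$ has a type.
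\end{lem}

\begin{proof}
Fix a $G$-lattice $\Lambda$ and put $Y:=\Q\Lambda$, so that $V=Y\otimes\R$. The algebras $\Q G$ and $A:=\End_G(Y)$ are simple, are the centralizers of each other in $\End_\Q(Y)$, and have the same center $K$. Multiplication by $\sqrt{-1}$ on $V$ is an element $J\in A_\R:=A\otimes\R$.

Assume first that $J\in K\otimes\R$. An elliptic curve in $V/\Lambda$ gives a two-dimensional subspace $Y'\subseteq Y$ such that $\R Y'$ is $J$-stable. Let $F$ be the subfield of $K$ consisting of the elements that preserve $Y'$. Then $[F:\Q]\leqslant2$. Since $F$ is defined by linear equations, $F\otimes\R$ is the stabilizer of $\R Y'$ in $K\otimes\R$, so it contains $J$. Hence $F\otimes\R=\R+\R J$. Thus $F$ is an imaginary quadratic field of scalars, and $V$ has type $F$.

Assume now that $J\notin K\otimes\R$. We pass to a very general lattice, as in the proof of \cite[Theorem 2.11]{PZ}. For $u\in A_\R^\times$, the group $u^{-1}\Lambda$ is a $G$-lattice, and $\End^0(V/u^{-1}\Lambda)$ is isomorphic to the centralizer $B_u$ of $uJu^{-1}$ in $\End_\Q(Y)$. For each of the countably many $x\in\End_\Q(Y)$, the condition $x\in B_u$ is algebraic in $u$. Proper algebraic subsets of $A_\R^\times$ have measure zero. So we can choose $u$ such that each $x\in B_u$ commutes with $wJw^{-1}$ for all $w\in A_\R^\times$. By Zariski density, the same then holds for all $w\in(A\otimes\C)^\times$.

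The algebra $A\otimes\C$ is a product of matrix algebras $A_\sigma$ indexed by the embeddings $\sigma\colon K\to\C$, and the component of $J$ in some $A_\sigma$ is not scalar. The differences of the conjugates of $J$ under $A_\sigma^\times$ span a nonzero conjugation-invariant space of traceless elements of $A_\sigma$. Such a space contains all traceless elements, and these generate $A_\sigma$. So each $x\in B_u$ commutes with $A_\sigma$. As $x$ is rational and $\Aut(\C)$ permutes the factors transitively, $x$ commutes with $A$. Thus $B_u=\Q G$.

Since this algebra is simple, $V/u^{-1}\Lambda$ is isogenous to $E^n$ for a single elliptic curve $E$, and $\Q G\simeq\M_n(\End^0(E))$. Now $\dim\Q G\cdot\dim A=4n^2$, and $\dim A\geqslant4$ because $A$ is not commutative. Hence $\Q G\simeq\M_n(\Q)$, and $V$ has type $\Q$.
\end{proof}

\begin{thm}\label{general}
The torus $V/\Lambda$ is isomorphic to a product of elliptic curves for every $G$-lattice $\Lambda$ if and only if the following three conditions hold:
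\begin{enumerate}
\item[\rm(i)] every $V_i$ has a type;
\item[\rm(ii)] every $V_i$ of type $\Q$ is residually split;
\item[\rm(iii)] if $i\ne j$ and $V_i$, $V_j$ have a common factor modulo some prime, then they have the same imaginary quadratic type.
\end{enumerate}
Condition {\rm(i)} alone is necessary and sufficient for every $V/\Lambda$ to be isogenous to a product of elliptic curves.
\end{thm}

\begin{proof}
We begin with the last statement. Sufficiency follows from Lemma~\ref{cm} and \cite[Theorem 3.1]{PZ}. For necessity, note that every $G$-lattice $\Lambda_i$ of $V_i$ is a direct summand of a $G$-lattice of $V$. By Poincar\'e's reducibility theorem, $V_i/\Lambda_i$ is then isogenous to a product of elliptic curves, and Lemma~\ref{type} applies to the image of $G$ in $\GL(V_i)$.

Assume (i)--(iii), and let $\Lambda$ be a $G$-lattice. Let $V'$ be either one component of type $\Q$, or the sum of all components of one imaginary quadratic type. Let $V''$ be the sum of the other components, and let $\varepsilon$ be the projection onto $V'$ along $V''$. There is an isomorphism of finite $G$-modules
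$$
\varepsilon\Lambda/(\Lambda\cap V')\simeq(1-\varepsilon)\Lambda/(\Lambda\cap V'').
$$
A composition factor of this module would be a common factor of $V'$ and $V''$ modulo some prime. By (iii) there is none, so $\varepsilon\Lambda\subseteq\Lambda$. Hence $V/\Lambda$ is the product of the tori $V'/(\Lambda\cap V')$. Each of them is a product of elliptic curves, by Theorem~\ref{crit} or Lemma~\ref{cm}.

Conversely, assume that every $V/\Lambda$ is a product of elliptic curves. We already know that (i) holds. Fix $G$-lattices $\Lambda_k\subset V_k$ for all $k$.

Suppose that $V_i$ violates (ii). Choose an elliptic curve $E$ without complex multiplication that is not isogenous to a curve in any $V_k/\Lambda_k$ with $k\ne i$. By Theorem~\ref{crit}, we can change $\Lambda_i$ so that $V_i/\Lambda_i$ is isogenous to a power of $E$ and is not a product of elliptic curves. For $X=V/\bigoplus\Lambda_k$ we have $\varepsilon_EX=V_i/\Lambda_i$, contrary to Lemma~\ref{part}.

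Suppose that $V_i$ and $V_j$ violate (iii), with a common factor $S$. We can arrange that $V_i/\Lambda_i$ and $V_j/\Lambda_j$ are isogenous to powers of nonisogenous elliptic curves $E_i$ and $E_j$. This is automatic for two different imaginary quadratic types, and for a component of type $\Q$ the lattices $L+\tau L$ give any prescribed curve. Passing to invariant subgroups of finite index, we may assume that there are surjective $G$-homomorphisms $\varphi_i\colon\Lambda_i\to S$ and $\varphi_j\colon\Lambda_j\to S$. Put
$$
\textstyle\Lambda:=\{(x_k)\in\bigoplus\Lambda_k\mid\varphi_i(x_i)=\varphi_j(x_j)\}.
$$
Take $x_i+x_j\in\Lambda$ with $\varphi_i(x_i)\ne0$. Then $\varepsilon_{E_i}(x_i+x_j)=x_i\notin\Lambda$, again contrary to Lemma~\ref{part}.
\end{proof}

\section{\bf Tori whose powers admit irreducible finite groups}

We now fix the torus and look for the group. A finite-dimensional $\Q$-algebra is of {\it Schur type} if it is semisimple and each of its simple factors is Morita equivalent to a simple factor of the rational group algebra of a finite group. We use two known facts.

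\begin{enumerate}
\item[(BW)] (Brauer--Witt; see \cite{Ya}.) A simple algebra of Schur type with center $K_0$ is Brauer equivalent over $K_0$ to a crossed product $\bigoplus_{\sigma\in\Gal(K/K_0)}Ku_\sigma$, where $K\supseteq K_0$ is a cyclotomic field and the factor set consists of roots of unity of $K$. By inflation, $K$ can be replaced by any larger cyclotomic field.
\item[(BF)] (Benard \cite{Be}, Fields \cite{Fi}; see \cite{Ya}.) Every quaternion $\Q$-algebra is of Schur type.
\end{enumerate}

Every subfield $K_0$ of a cyclotomic field $K$ is also of Schur type, since the roots of unity of $K$ and $\Gal(K/K_0)$ generate a finite group spanning $\End_{K_0}(K)$. This applies in particular to quadratic fields.

The construction has two ingredients. The first is a pair of distinct irreducible representations that are congruent modulo a given integer.

\begin{lem}\label{clifford}
For every positive integer $N$ there are a finite group $\Gamma$ and homomorphisms $\rho,\rho'\colon\Gamma\to\GL_d(\Z)$ that are absolutely irreducible and nonisomorphic over $\Q$, and satisfy $\rho(\gamma)\equiv\rho'(\gamma)\pmod N$ for all $\gamma\in\Gamma$.
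\end{lem}

\begin{proof}
We may assume that $N$ is even. Then $k:=N^2/2$ is a multiple of $N$. Let $U\subset\Q^k$ be the hyperplane of vectors with coordinate sum zero. It has odd dimension $k-1$. Equip it with the quadratic form $q(x)=(x,x)/2$, where $(\ ,\ )$ is the standard inner product. By a root we mean a difference of two distinct standard basis vectors. Put
$$
v:=(N,0,\ldots,0)-\tfrac2N(1,\ldots,1)\in U.
$$
For every root $\alpha$ we have
\begin{equation}\label{v}
q(\alpha)=1,\qquad (v,\alpha)\in N\Z,\qquad q(v)=k-1\equiv-1\pmod N.
\end{equation}
Hence $q$ is integer-valued on the lattice $L$ generated by $v$ and the roots. All coordinates of vectors in $L$ belong to $\frac2N\Z$, and the last coordinate of $v$ is $-\frac2N$. So $v$ is primitive in $L$, and $L$ has a basis $v_1=v,v_2,\ldots,v_{k-1}$.

Let $\Cl=\Cl^0\oplus\Cl^1$ be the Clifford ring of $(L,q)$. Thus $x^2=q(x)$ and $xy+yx=(x,y)$ for $x,y\in L$, and the ordered square-free monomials in the $v_i$ form a $\Z$-basis of $\Cl$. Since $\dim U$ is odd, $\Cl^0\otimes\Q$ is a central simple $\Q$-algebra, and the product $z$ of the vectors of an orthogonal basis of $U$ is an odd invertible central element of $\Cl\otimes\Q$.

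The roots generate a subgroup $\Gamma_0\subset\Cl^\times$. Let $\delta\colon\Gamma_0\to\{\pm1\}$ be the parity character. The formula $x\mapsto\delta(g)gxg^{-1}$ defines an action of $\Gamma_0$ on $U$ in which each root acts as the corresponding transposition. Its image is the symmetric group, and its determinant is $\delta$. An element of the kernel is an even central unit of $\Cl$, so it is $\pm1$. Hence $\Gamma_0$ is finite. Put
$$
\Gamma:=\{(g,h)\in\Gamma_0\times\Gamma_0\mid\delta(g)=\delta(h)\},
$$
and define representations $\rho_0$ on $\Cl^0$ and $\rho_1$ on $\Cl^1$ by
$$
\rho_0(g,h)x=gxh^{-1},\qquad\rho_1(g,h)x=\delta(g)gxh^{-1}.
$$

The group $\ker\delta$ spans the central simple algebra $\Cl^0\otimes\Q$. So $\rho_0$ is absolutely irreducible already on $\Gamma^+:=\ker\delta\times\ker\delta$. Multiplication by $z$ identifies $\rho_1$ with $\delta\otimes\rho_0$ over $\Q$; in particular, $\rho_1$ is absolutely irreducible. An isomorphism between $\rho_0$ and $\delta\otimes\rho_0$ would commute with $\rho_0(\Gamma^+)$ and would therefore be scalar. This is impossible because $\delta$ is nontrivial on $\Gamma$.

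By \eqref{v}, $v$ anticommutes with every root modulo $N$. Thus $vg\equiv\delta(g)gv\pmod{N\Cl}$ for $g\in\Gamma_0$, and
$$
v\cdot\rho_0(g,h)x\equiv\rho_1(g,h)(vx)\pmod{N\Cl}\qquad(x\in\Cl^0).
$$
If $y$ is a monomial not involving $v_1$, left multiplication by $v$ sends $y$ to $v_1y$, and $v_1y$ to $(k-1)y$. So it is congruent modulo $N$ to the $\Z$-linear isomorphism $\nu\colon\Cl^0\to\Cl^1$ given by $y\mapsto v_1y$ and $v_1y\mapsto-y$. We take $\rho=\rho_0$ and $\rho'=\nu^{-1}\rho_1\nu$.
\end{proof}

The second ingredient is a system of idempotents permuted by integer matrices. A {\it frame} in $\M_a(B)$ consists of a finite group $H$, a homomorphism $\psi\colon H\to\GL_a(\Z)$, a finite $H$-set $\Omega$, and a system of idempotents $(e_x)_{x\in\Omega}$ in $\M_a(B)$ such that
$$
\psi(h)e_x\psi(h)^{-1}=e_{hx}\qquad(h\in H,\ x\in\Omega).
$$
The frame is {\it generating} if $\psi(H)$ and the $e_x$ generate the $\Q$-algebra $\M_a(B)$.

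\begin{lem}\label{frame}
If $B$ is of Schur type, then some $\M_a(B)$ has a generating frame.
\end{lem}

\begin{proof}
We shall use the following observation twice.
\begin{enumerate}
\item[$(*)$] Suppose that a finite group $H$ of units of a $\Q$-algebra $P$ permutes a system of idempotents $(e_x)$ transitively by conjugation. Suppose that, for one member $e_0$, the space $e_0Pe_0$ is spanned by the elements $e_0h$ with $h$ in the stabilizer of $e_0$. Then $H$ and the $e_x$ generate $P$.
\end{enumerate}
Indeed, $P=\bigoplus e_xPe_y$, and each summand has the form $h(e_0Pe_0)h'$ with $h,h'\in H$.

\smallskip
{\it Step 1. For every $b\geqslant1$, some $\M_c(\Q)\otimes\M_b(\Q)=\M_c(\M_b(\Q))$ has a generating frame whose representation $\psi_b$ is absolutely irreducible.}

Let $\zeta$ be a primitive $b$th root of unity and $K=\Q(\zeta)$. Let $T_1\in\M_b(K)$ be the cyclic permutation matrix and $T_2=\mathrm{diag}(1,\zeta,\ldots,\zeta^{b-1})$. These matrices commute up to a power of $\zeta$, and the $b^2$ products $T_1^iT_2^j$ form a $K$-basis of $\M_b(K)$. The semilinear maps
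$$
y\mapsto\zeta^lT_1^iT_2^j\sigma(y),\qquad\sigma\in\Gal(K/\Q),
$$
form a finite group of $\Q$-linear transformations of $K^b$ preserving $\Z[\zeta]^b$. This defines $\psi_b$, of degree $c=b[K:\Q]$. The group spans $\bigoplus_\sigma\M_b(K)\sigma=\End_\Q(K^b)$, so $\psi_b$ is absolutely irreducible.

Let the group act on $\M_b(K)=K^b\otimes_\Q\Q^b$ column by column. This is the homomorphism $\psi_b\otimes1$ to $\End_\Q(\M_b(K))=\M_c(\Q)\otimes\M_b(\Q)$. It permutes the summands of $\M_b(K)=\bigoplus KT_1^iT_2^j$ transitively. The maps $\zeta^l\sigma$ stabilize the summand $K\cdot1$ and span $\End_\Q(K)$. By $(*)$, the projections onto the summands form a generating frame.

\smallskip
Write $B=B_1\times\cdots\times B_t$, where $B_i$ is simple of degree $b_i$ over its center $K_i$.

\smallskip
{\it Step 2. For some $a$ there are decompositions $\M_a(B_i)=P_i\otimes_\Q\M_{b_i}(\Q)$ and frames in the $\M_a(B_i)$, all with the same $H$ and $\psi$, such that the $i$th frame generates $P_i\otimes1$.}

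Apply (BW) to all the $B_i$ with one cyclotomic field $K\subset\C$, and let $A_i$ be the resulting crossed products. Let $\mu$ be the group of roots of unity of $K$, and let $\lambda\colon\mu\to\C^\times$ be the inclusion. The elements $\zeta u_\sigma\in A_i$ with $\zeta\in\mu$ form a finite group $H_i\supseteq\mu$ that spans $A_i$ over $\Q$.

Let $H$ be the symmetric group on a set whose cardinality is divisible by all the $|H_i|$. Each $H_i$ has a free action on this set, and all free actions of $\mu$ on it are conjugate. So we can embed the $H_i$ in $H$ in such a way that the embeddings agree on $\mu$. Every complex representation of a symmetric group can be realized over $\Z$. Let $\psi\colon H\to\GL_a(\Z)$ realize $\Ind_\mu^H\lambda$; here $a=[H:\mu]$.

Put
$$
Y_i:=\Q[H]\otimes_{\Q[H_i]}A_i,\qquad P_i:=\End_{A_i}(Y_i).
$$
The right $A_i$-module $Y_i$ is a direct sum of free summands of rank one indexed by $H/H_i$, and $H$ permutes them. By $(*)$, the algebra $P_i$ is generated by the image of $H$ and the projections onto these summands. It is central simple over $K_i$, is Brauer equivalent to $B_i$, and has degree $[H:H_i][K:K_i]=a$. Hence there is a $K_i$-isomorphism
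\begin{equation}\label{iso}
P_i\otimes_\Q\M_{b_i}(\Q)\simeq\M_a(B_i).
\end{equation}

We now have two homomorphisms $H\to\GL_a(B_i)$, one through $P_i$ and one through $\psi$. The simple module of $P_i\otimes_{K_i}\C$ is $Y_i\otimes_K\C$, which as an $H$-module is $\Ind_\mu^H\lambda$. So both homomorphisms have reduced trace $b_i\,\mathrm{tr}\,\psi$. The two corresponding $(K_i[H],B_i)$-bimodule structures on $B_i^a$ therefore become isomorphic after extending scalars from $K_i$ to $\C$. By the Noether--Deuring theorem they are isomorphic, that is, the two homomorphisms are conjugate in $\GL_a(B_i)$. Changing \eqref{iso} by an inner automorphism, we make them equal. The projections then form the required frame.

\smallskip
{\it Step 3.} Let $c_i$ be the degree of $\psi_{b_i}$. Let $\psi'$ be the outer tensor product of $\psi_{b_1},\ldots,\psi_{b_t}$. It is an absolutely irreducible representation of degree $c=c_1\cdots c_t$ of a finite group $H'$. We have
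$$
\M_{ac}(B)=\M_a(B)\otimes\M_c(\Q)=\prod_{i=1}^tP_i\otimes\bigl(\M_{b_i}(\Q)\otimes\M_{c_1}(\Q)\otimes\cdots\otimes\M_{c_t}(\Q)\bigr).
$$
In the $i$th factor take all idempotents $e\otimes e'$, where $e\in P_i$ comes from Step~2 and $e'\in\M_{b_i}(\Q)\otimes\M_{c_i}(\Q)$ comes from Step~1. Together they form a frame for the representation $\psi\otimes\psi'$ of $H\times H'$. The identity of each factor and the elements $e\otimes1$ and $1\otimes e'$ are sums of these idempotents. By Steps~1 and~2, the algebra generated by the frame contains, in the $i$th factor, both $P_i$ and $\M_{b_i}(\Q)\otimes\M_{c_i}(\Q)$. It also contains the span $\M_c(\Q)$ of $\psi'(H')$. So the frame is generating.
\end{proof}

The idempotents of a frame have denominators. The congruence in Lemma~\ref{clifford} lets us cancel them.

\begin{thm}\label{orders}
Let $\O$ be an order in a nonzero finite-dimensional $\Q$-algebra $B$. The following conditions are equivalent:
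\begin{enumerate}
\item[\rm(a)] for some $m\geqslant1$, a finite subgroup of $\GL_m(\O)$ spans $\M_m(B)$ over $\Q$;
\item[\rm(b)] $B$ is of Schur type.
\end{enumerate}
\end{thm}

\begin{proof}
If (a) holds, $\M_m(B)$ is a quotient of the rational group algebra of a finite group. This gives (b).

Assume (b), and let $(H,\psi,\Omega,(e_x))$ be a generating frame in $\M_a(B)$. Choose $N\geqslant1$ with $Ne_x\in\M_a(\O)$ for all $x$. Take $\Gamma,\rho,\rho'$ from Lemma~\ref{clifford} for this $N$. Identify $(\Z^d)^{\otimes\Omega}$ with $\Z^l$, where $l=d^{|\Omega|}$. For $\gamma=(\gamma_y)\in\Gamma^\Omega$ put
$$
\textstyle\rho_*(\gamma):=\bigotimes_{y\in\Omega}\rho(\gamma_y)\in\GL_l(\Z).
$$
For $x\in\Omega$ define $\rho_x(\gamma)$ in the same way, but with $\rho'(\gamma_x)$ in position $x$. The representations $\rho_x$ of $\Gamma^\Omega$ are absolutely irreducible and pairwise nonisomorphic, and they are all congruent to $\rho_*$ modulo $N$.

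The group $H$ permutes the factors of $\Gamma^\Omega$ and the tensor factors of $\Z^l$. Denote the latter action by $\kappa\colon H\to\GL_l(\Z)$. Then $\kappa(h)\rho_x(\gamma)\kappa(h)^{-1}=\rho_{hx}(h\cdot\gamma)$. Consequently the formulas
$$
\Phi(\gamma):=\sum_{x\in\Omega}e_x\otimes\rho_x(\gamma),\qquad\Phi(h):=\psi(h)\otimes\kappa(h)
$$
define a homomorphism from the finite group $\Gamma^\Omega\rtimes H$ to the units of $\M_a(B)\otimes\M_l(\Q)=\M_m(B)$, where $m=al$. Let $G$ be its image.

The matrices $\Phi(h)$ have entries in $\Z$, and
$$
\Phi(\gamma)=1\otimes\rho_*(\gamma)+\sum_{x\in\Omega}Ne_x\otimes\frac{\rho_x(\gamma)-\rho_*(\gamma)}N
$$
has entries in $\O$. Thus $G\subset\GL_m(\O)$.

Since the $\rho_x$ are absolutely irreducible and pairwise nonisomorphic, they define a surjection $\Q[\Gamma^\Omega]\to\prod_x\M_l(\Q)$. So the span of $G$ contains $e_x\otimes\M_l(\Q)$ for every $x$. It therefore contains all $e_x\otimes1$ and $1\otimes\M_l(\Q)$, and hence also $\psi(h)\otimes1=\Phi(h)(1\otimes\kappa(h)^{-1})$. As the frame is generating, the span is $\M_m(B)$.
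\end{proof}

\begin{thm}\label{converse}
For a nonzero complex torus $X=V/\Lambda$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] some power $X^m$ has an irreducible finite group of automorphisms;
\item[\rm(b)] $X$ is a direct factor of a torus that has an irreducible finite group of automorphisms;
\item[\rm(c)] the ring $\End(X)$ acts irreducibly on the complex space $V$;
\item[\rm(d)] $X$ is isogenous to a power of an elliptic curve, or to a power of a two-dimensional torus $T$ such that $\End^0(T)$ contains a quaternion $\Q$-algebra.
\end{enumerate}
If they hold, the exponent and the group in {\rm(a)} can be chosen so that the group spans $\End^0(X^m)$.
\end{thm}

\begin{proof}
Put $B:=\End^0(X)$. By Burnside's theorem, (c) means that $\C B=\End_\C(V)$.

Clearly (a) implies (b). Under (b) we have $X=eX'$, where $e\in\End(X')$ is an idempotent and $\End(X')$ spans all linear transformations of the tangent space of $X'$. Then $\End(X)=e\End(X')e$ spans $\End_\C(V)$, which is (c). Under (d), $B$ contains a central simple $\Q$-algebra of degree $n$. Its complexification is $\M_n(\C)$, so again (c) holds.

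Assume (c). We determine $B$ by the argument of \cite[Section 2]{PZ}. A nilpotent ideal of $B$ spans a nilpotent ideal of $\End_\C(V)$, so $B$ is semisimple. Its center $K$ consists of scalars, so $K$ is a field and $B$ is simple. The surjection $B\otimes_K\C\to\End_\C(V)$ is then an isomorphism. Thus $B\simeq\M_r(D)$, where $D$ is a central division $K$-algebra of degree $s$ and $n=rs$. The simple $B$-module has dimension $ns[K:\Q]$ over $\Q$, and $\Q\Lambda$ is a $B$-module of dimension $2n$. Hence $s[K:\Q]\leqslant2$. So $D$ is $\Q$, a quadratic field, or a quaternion $\Q$-algebra. The matrix units of $B$ show that $X$ is isogenous to $T^r$, where $\dim T=s$ and $\End^0(T)\simeq D$. This proves (d).

In each of the three cases $B$ is of Schur type; in the last one this is (BF). Theorem~\ref{orders}, applied to $\O=\End(X)$, gives a finite subgroup $G$ of $\GL_m(\O)=\Aut(X^m)$ with $\Q G=\M_m(B)=\End^0(X^m)$. Then $\C G=\M_m(\C B)=\End_\C(V^m)$, so $G$ is irreducible. This proves (a) and the last assertion.
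\end{proof}

The exponent given by this proof is very large, and we make no claim that it is optimal. It cannot, however, be bounded in terms of $\dim X$.

\begin{ex}\label{exponent}
Let $p$ be an odd prime. Let $E=\C/(\Z+\tau\Z)$ have no complex multiplication, and put $X:=E\times\C/(\Z+p\tau\Z)$. We show that the least $m$ in Theorem~\ref{converse}(a) is $(p-1)/2$.

Let $L'\subset L$ be lattices of rank $2m$ in $\Q^{2m}$ with $L/L'\simeq\F_p^m$. By the elementary divisor theorem, $X^m\simeq\C^{2m}/(L+\tau L')$. For $m=(p-1)/2$ we can take $L=\Z[\zeta]$ and $L'=(1-\zeta)^mL$, where $\zeta$ is a primitive $p$th root of unity. Both are invariant under the absolutely irreducible group $\langle\zeta\rangle\rtimes\Gal(\Q(\zeta)/\Q)$.

Conversely, an irreducible finite group $G\subset\Aut(X^m)$ lies in $\GL_{2m}(\Q)$ and is absolutely irreducible. It preserves $L$ and $L'$, by \eqref{end} with $\theta=0$. So $L/pL$ is not simple, and $p$ must divide $|G|$. An element of order $p$ in $\GL_{2m}(\Q)$ exists only if $2m\geqslant p-1$.
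\end{ex}

\section{\bf The case of reflection groups}

The following theorem completes \cite[Theorem 5.3]{PZ}. Its proof does not use the classification of invariant lattices in \cite{Po}.

\begin{thm}\label{refl}
Let $G\subset\GL(V)$ be a finite irreducible reflection group that has a $G$-lattice. There is a $G$-lattice $\Lambda$ such that $V/\Lambda$ is not isomorphic to a product of elliptic curves if and only if $n$ is even and $G$ is the complexified Weyl group of type $B_n$ $(n\geqslant2)$ or $D_n$ $(n\geqslant4)$.
\end{thm}

\begin{proof}
If $G$ is not a complexified Weyl group, every $V/\Lambda$ is a product of elliptic curves by \cite[Theorem 5.3(iii)]{PZ}. So let $G$ be a Weyl group; types $B_n$ and $C_n$ give the same group. Let $L$ be an invariant lattice of rank $n$. By Theorem~\ref{crit}, we must decide when $V$ is residually split.

Fix $p$ and a composition series of $L\otimes\overline\F_p$. For a reflection $r$, the operator $1-r$ has rank at most $1$ on this space. So $r$ acts nontrivially on at most one quotient of the series. Let $S$ be a nontrivial composition factor. Some reflection acts nontrivially on $S$. It then acts nontrivially on every copy of $S$, and also on the Frobenius twist of $S$, which is again a composition factor. Hence $S$ occurs once and is isomorphic to its twist, so it is defined over $\F_p$.

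It follows that $V$ is residually split if and only if, for every $p$, the multiplicity $t_p$ of the trivial module in $L/pL$ is at most $1$. If $H\subseteq G$ has order prime to $p$, then $t_p\leqslant\dim V^H$. In the following cases we exhibit such an $H$ with $\dim V^H\leqslant1$.

For $A_n$, take the group generated by a cycle of length $n$ or $n+1$, whichever is prime to $p$.

For $B_n$ and $D_n$ with $p$ odd, take the group of even sign changes. For $p=2$ and $n$ odd, take the group generated by a cyclic permutation of the $n$ coordinates.

For $G_2,F_4,E_7,E_8$ with $p$ odd, take $\{\pm1\}$. For $E_6$ with $p$ odd, take the group of even sign changes of a subsystem $D_5$. Finally, the systems $G_2,F_4,E_6,E_7,E_8$ contain respectively $1,2,3,3,4$ mutually orthogonal subsystems $A_2$. For $p=2$, take the product of their rotation groups of order $3$.

There remain $B_n$ and $D_n$ with $n$ even and $p=2$. Take $L=\Z^n$. In $\F_2^n$ the invariant vector $(1,\ldots,1)$ lies in the kernel of the invariant linear form $x_1+\cdots+x_n$. So $t_2\geqslant2$, and $V$ is not residually split.
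\end{proof}

\begin{rem}
In the exceptional cases an explicit lattice is given by Lemma~\ref{graph} with $L=\Z^n$, $L'=2L$, and $\theta(x)=(x_1+\cdots+x_n)(1,\ldots,1)$.
\end{rem}

\end{document}
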